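\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GE}{\Gamma_{\!\mathrm{E}}}
\newcommand{\wick}[1]{{:}e^{#1}{:}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Positivity and exact decay rate of the density\\ of imaginary multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

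\begin{document}
\maketitle

\begin{abstract}
Let $\mu=\wick{i\beta\Gamma}$ be the imaginary chaos of a log-correlated Gaussian field in dimension $d$, with $0<\beta<\sqrt d$. Aru, Jego and Junnila proved that $\mu(f)$ has a positive density when $\Gamma$ is nondegenerate and $f$ is continuous. We find the exact rate at which this density decays: its logarithm is equivalent to $-c_*(|z|/\|f\|)^{2d/\beta^2}$, where $\|f\|$ is an explicit weighted $L^p$ norm, $p=2d/(2d-\beta^2)$, and $c_*$ depends only on $d$ and $\beta$. We prove smoothness, positivity and these asymptotics without any nondegeneracy assumption, for all compactly supported $f\in L^p$, and for joint laws. The densities are real analytic when $d\le2$, and we compute $c_*$ when $d=1$.
\end{abstract}

\section{Introduction}

Let $U$ be an open subset of $\R^d$, or the unit circle $\S^1$ (then $d=1$, $|x-y|$ is the chordal distance and $dx$ is arc length). We consider a centred Gaussian field $\Gamma$ on $U$ with covariance
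\begin{equation}\label{E:kernel}
C_\Gamma(x,y)=\log\frac1{|x-y|}+g(x,y),\qquad g\in H^{d+\eps}_{\mathrm{loc}}(U\times U),
\end{equation}
for some $\eps\in(0,1)$. By Sobolev embedding, $g$ is locally $\eps$-H\"older. The covariance operator is not required to be injective. Fix $\beta\in(0,\sqrt d)$ and set
\[
p=\frac{2d}{2d-\beta^2}\in(1,2),\qquad q=\frac{2d}{\beta^2},\qquad \omega(x)=e^{\beta^2g(x,x)/2},
\]
so that $1/p+1/q=1$. For bounded $f:U\to\C$ with compact support, the imaginary chaos is the $L^2(\P)$ limit
\[
\mu(f)=\lim_{\delta\to0}\int f(x)\,e^{i\beta\Gamma_\delta(x)+\frac{\beta^2}2\E\Gamma_\delta(x)^2}\,dx,
\]
where $\Gamma_\delta$ is a mollification of $\Gamma$ \cite{LRV,JSW}. We have $\E|\mu(f)|^2=\iint f(x)\overline{f(y)}e^{\beta^2C_\Gamma(x,y)}dx\,dy$. By the Hardy--Littlewood--Sobolev inequality, $\mu$ therefore extends by continuity to the space $L^p_c(U)$ of complex $L^p$ functions with compact support.

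Suppose that $C_\Gamma$ is injective on $L^2(U)$ and that $f\in C_c(U)$ is nonzero. Aru, Jego and Junnila proved that $\mu(f)$ then has a Schwartz density \cite{AJJ22}, and later that this density vanishes nowhere \cite{AJJ24}. Their positivity argument gives no rate. The GFF on the circle, which is degenerate, needs a separate argument in both papers, and \cite{AJJ22} points out that a unified treatment of degenerate fields is missing. Our main result removes these restrictions and determines the size of the density.

\begin{theorem}\label{T:main}
There is a constant $c_*\in(0,\infty)$, depending only on $d$ and $\beta$, such that the following holds for every field satisfying \eqref{E:kernel} and every nonzero $f\in L^p_c(U)$. The law of $\mu(f)$ has a smooth density $\rho$ on $\C$, which is strictly positive everywhere and satisfies
\[
\log\rho(z)=-(1+o(1))\,c_*\Big(\frac{|z|}{\|\omega f\|_p}\Big)^{2d/\beta^2}\qquad\text{as }|z|\to\infty.
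\]
If $d\le2$, then $\rho$ is real analytic.
\end{theorem}

In particular $\log\P(|\mu(f)|>t)\sim-c_*(t/\|\omega f\|_p)^q$, and, for $a>0$ and $z\in\C$, the moment $\E|\mu(f)-z|^{-a}$ is finite exactly when $a<2$. To our knowledge the tail asymptotics are also new in this generality. For smooth $f$, Junnila, Saksman and Webb \cite[Theorem 1.4]{JSW} proved an upper bound $e^{-ct^q}$ and, when $f\ge0$, a lower bound with any exponent larger than $q$. The existence of a sharp constant for the planar GFF tested against a square is due to Lebl\'e, Serfaty, Zeitouni and Wu \cite[Appendix A]{LSZ}; see \cite{ABJJ} for applications. These results give no pointwise lower bound on the density.

Theorem \ref{T:main} is the case $(f_1,f_2)=(f,-if)$ of the next statement. Linear independence is clearly necessary for a density to exist.

\begin{theorem}\label{T:joint}
Let $f_1,\dots,f_m\in L^p_c(U)$ be linearly independent over $\R$. Then $F=(\Re\mu(f_j))_{j\le m}$ has a smooth and strictly positive density $\rho$ on $\R^m$, real analytic if $d\le2$, and
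\begin{equation}\label{E:I}
\log\rho(y)\sim-I(y)\quad\text{as }|y|\to\infty,\qquad\text{where}\quad I(y)=c_*\Big(\sup_{\theta\in\R^m\setminus\{0\}}\frac{\theta\cdot y}{\|\omega\sum_j\theta_jf_j\|_p}\Big)^q.
\end{equation}
\end{theorem}

The proof rests on two estimates, one for the Laplace transform and one for the Fourier transform.

\begin{proposition}\label{P:Laplace}
There is $\kappa\in(0,\infty)$, depending only on $d$ and $\beta$, such that for all $f\in L^p_c(U)$,
\[
\lim_{\lambda\to\infty}\lambda^{-p}\log\E\, e^{\lambda\Re\mu(f)}=\kappa\,\|\omega f\|_p^p.
\]
\end{proposition}

\begin{proposition}\label{P:Fourier}
Let $K\subset U$ be compact and let $\mathcal K$ be a compact subset of $L^p(K)\setminus\{0\}$. There is $c>0$ such that for all $f\in\mathcal K$ and $\lambda\ge0$,
\[
\big|\E\, e^{i\lambda\Re\mu(f)}\big|\le c^{-1}\exp\big(-c\lambda^{p\min(1,2/d)}\big).
\]
\end{proposition}

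The two constants are related by
\[
c_*=\sup_{\lambda>0}(\lambda-\kappa\lambda^p)=q^{-1}(p\kappa)^{1-q}.
\]
In physical terms, $\kappa$ is the pressure of the massless sine-Gordon model, or of the two-component log-gas. Since it does not depend on the field, it can be computed in a solvable example. We write $\GE$ for Euler's Gamma function.

\begin{theorem}\label{T:constant}
If $d=1$, then
\[
\kappa=\frac1{2\pi^{3/2}}\,\GE\Big(\frac{p-1}2\Big)\GE\Big(1-\frac p2\Big)\Big(\frac{\pi}{\GE(\beta^2/2)}\Big)^p.
\]
\end{theorem}

The thermodynamics of this one-dimensional gas has been derived in the physics literature by Bethe ansatz methods \cite{FLS,Samaj}. Our proof starts from the moment formula of Fendley, Lesage and Saleur \cite{FLS}. We do not compute $\kappa$ when $d\ge2$; for $d=2$ its value is predicted in \cite{Zam}.

Sections \ref{SS:strategy} and \ref{SS:setup} describe the method and the framework. After two preliminary lemmas in Section \ref{SS:prelim}, we deduce Theorem \ref{T:joint} from the two propositions in Section \ref{SS:main}, and prove these in Sections \ref{SS:Laplace} and \ref{SS:Fourier}. Theorem \ref{T:constant} is proved in Section \ref{SS:circle}. In Section \ref{SS:Dirichlet} we remove the compact support assumption for the planar Dirichlet GFF.

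\subsection{Outline of the strategy}\label{SS:strategy}

\begin{itemize}[leftmargin=*]
\item Proposition \ref{P:Laplace} gives a large deviation principle for $F/t$, and Proposition \ref{P:Fourier} gives a density with bounded derivatives. Together they bound $\rho$ from above.
\item For the lower bound, we shift $\Gamma$ in $m$ Cameron--Martin directions. This turns $F$ into a random map $\Phi:\R^m\to\R^m$. The entries of $D\Phi(0)$ are again integrals of the chaos, so the pair $(\Phi(0),D\Phi(0))/t$ also satisfies a large deviation principle.
\item We ask that $\Phi(0)\approx ty$ and $D\Phi(0)\approx tM$ for an invertible matrix $M$. The second request costs almost nothing if $M$ is well chosen. The image of $\Phi$ then covers a ball of radius of order $t$ around $ty$, which bounds $\rho$ from below on this whole ball. The case $y=0$ gives positivity everywhere, and the case $y\neq0$ gives the decay rate.
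\end{itemize}

Bounding a density from below through a local diffeomorphism in Cameron--Martin directions is the approach of \cite{AJJ24}, and goes back to \cite{BAL,AKS}. What we add is its use at the large deviation scale. The proof of Proposition \ref{P:Laplace} uses positivity of the Coulomb gas expansion and comparison of covariances, which are classical tools for the sine-Gordon model \cite{Fro,FP}.

\subsection{Setup}\label{SS:setup}

Fix a compact set $K\subset U$ outside of which all test functions vanish, and restrict $\Gamma$ to an open set $V$ with $K\subset V\Subset U$. We view $V$ as a subset of a torus $\T=(\R/\ell\mathbb Z)^d$ with $\ell\ge2\pi$. In the Euclidean case we take $\ell$ large, and for the circle we take $V=\T$ and $\ell=2\pi$. Sobolev norms are taken on $\T$, and $\jp\xi=(1+|\xi|^2)^{1/2}$. We identify kernels with quadratic forms, and write $C_1\preceq C_2$ if $C_2-C_1$ is nonnegative definite. The letters $c,C$ denote positive constants that may change from line to line.

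The Cameron--Martin space $H$ of $\Gamma$ consists of those $h$ such that $|\int h\phi|\le a\,C_\Gamma(\phi,\phi)^{1/2}$ for some $a$ and all $\phi\in C_c^\infty(V)$. The best $a$ is $\|h\|_H$. Each $h\in H$ has an associated centred Gaussian variable $A_h$, linear in $h$, with variance $\|h\|_H^2$.

We write $\mu_Y$ for the chaos of a field $Y$. If $Y$ is continuous, this is the function $\wick{i\beta Y}=e^{i\beta Y+\beta^2\E Y^2/2}$. All our other fields have covariance $-\log|x-y|$ plus a continuous function. We use three standard facts, each obtained by passing to the limit in the mollified chaos.
\begin{enumerate}[label=(F\arabic*)]
\item If $Z$ is continuous and independent of $Y$, then $\mu_{Y+Z}(f)=\mu_Y(f\,\wick{i\beta Z})$ given $Z$.
\item If $Y$ and $Y'$ are independent, then $\E[\mu_{Y+Y'}(f)\,|\,Y]=\mu_Y(f)$. By Jensen's inequality, expectations of convex functions of the chaos thus increase with the covariance.
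\item If $h\in H$ is continuous, shifting $\Gamma$ by $h$ turns $\mu(f)$ into $\mu(fe^{i\beta h})$.
\end{enumerate}

Fix a smooth radial $\varphi\ge0$ supported in $B(0,1/2)$ with $\int\varphi^2=1$, and let $k=\varphi*\varphi$. Then $k(0)=1$, $\hat k\ge0$ and $\hat k(0)>0$. For $\tau\ge0$, let $X^\tau$ and $L^\tau$ be the stationary fields on $\T$ with covariances
\[
C_{X^\tau}(x,y)=\int_\tau^\infty k(e^t(x-y))\,dt,\qquad C_{L^\tau}(x,y)=\int_\tau^\infty(1-e^{-\eps(t-\tau)})\,k(e^t(x-y))\,dt.
\]
Both vanish at distances at least $e^{-\tau}$. Put $X=X^0$. Then $X=X_\tau+X^\tau$, where $X_\tau$ is smooth, independent of $X^\tau$, and has variance $\tau$. Let $S=[0,1]^d$. For $a\le1$,
\begin{equation}\label{E:scaling}
\big(X^{\tau+\log(1/a)}(x_0+ax)\big)_{x\in S}\overset{(d)}=\big(X^\tau(x)\big)_{x\in S}.
\end{equation}
The Fourier symbol of $k(e^t\cdot)$ is $e^{-dt}\hat k(e^{-t}\xi)$. Integrating in $t$, we get the following bounds on symbols, uniformly in $\tau$:
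\begin{equation}\label{E:symbols}
\widehat C_X\asymp\jp\xi^{-d},\qquad \widehat C_{L^\tau}\ge c(e^\tau+|\xi|)^{-d},\qquad \widehat C_X-\widehat C_{L^\tau}\ge c\jp\xi^{-d-\eps}\min(\jp\xi^\eps,e^{\eps\tau}).
\end{equation}
For the lower bounds, keep a unit interval of $t$ on which $e^t$ is a large constant times $\jp\xi$, or times $e^\tau+|\xi|$ in the second case.

The kernel $C_X$ is smooth off the diagonal, and $C_X+\log|x-y|$ is smooth near it. We call $g_X$ the constant value of the latter on the diagonal. Hence there is a symmetric $G\in H^{d+\eps}(\T\times\T)$ with $C_\Gamma=C_X+G$ on $V\times V$. Since $\jp\xi\jp{\xi'}\le\jp{(\xi,\xi')}^2$,
\begin{equation}\label{E:G}
|G(\phi,\phi)|\le C_0\|\phi\|^2_{H^{-(d+\eps)/2}}
\end{equation}
for some $C_0$. The next lemma replaces nondegeneracy. Parts (i) and (iii) are versions of the decomposition theorems of \cite{JSW2}; see also \cite[Theorem 4.5]{AJJ22}.

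\begin{lemma}\label{L:structure}
\begin{enumerate}[label=(\roman*)]
\item There are continuous centred Gaussian fields $Z_1,Z_2$ on $\T$, independent of $\Gamma$ and $X$, such that $\Gamma+Z_1$ and $X+Z_2$ have the same law on $V$.
\item There is a subspace $\Hc\subset C^\infty(\T,\R)$ of finite codimension $n_0$ such that every $h\in\Hc$, restricted to $V$, belongs to $H$ and satisfies $\|h\|_H\le C\|h\|_{H^{d/2}}$.
\item Every $x_0\in V$ is the centre of a ball $B\Subset V$ on which $C_{L^\tau}\preceq C_\Gamma$ for all large $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z_2$ have the covariance form $C_0\|\cdot\|^2_{H^{-(d+\eps)/2}}$, and let $Z_1$ have covariance $C_{Z_2}-G$, which is nonnegative definite by \eqref{E:G}. Both kernels are H\"older, so both fields have continuous versions.

(ii) On the closure of $C_c^\infty(V)$ in $H^{-d/2}$, the nonnegative form $C_\Gamma$ is the sum of a bounded coercive form and a compact one, by \eqref{E:symbols} and \eqref{E:G}. By the Fredholm alternative, its kernel $\mathcal N$ has finite dimension and $C_\Gamma(\phi,\phi)\ge c\operatorname{dist}(\phi,\mathcal N)^2$. Let $\Hc$ be the set of smooth functions annihilated by $\mathcal N$. For $h\in\Hc$ we get $|\int h\phi|\le\|h\|_{H^{d/2}}\operatorname{dist}(\phi,\mathcal N)\le C\|h\|_{H^{d/2}}C_\Gamma(\phi,\phi)^{1/2}$.

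(iii) The form $C_{L^\tau}$ decreases with $\tau$. So if the claim fails, there are $\phi_n\in C_c^\infty(B(x_0,1/n))$ of norm one in $H^{-(d+\eps)/2}$ with $(C_\Gamma-C_{L^n})(\phi_n,\phi_n)<0$. By \eqref{E:symbols} and \eqref{E:G},
\[
\sum_\xi\jp\xi^{-d-\eps}\min(\jp\xi^\eps,e^{\eps n})\,|\hat\phi_n(\xi)|^2\le C.
\]
Hence a subsequence converges in $H^{-(d+\eps)/2}$. Its limit is nonzero, is supported at $x_0$, and lies in $H^{-d/2}$ by Fatou's lemma. But no nonzero combination of a Dirac mass and its derivatives lies in $H^{-d/2}$.
\end{proof}

\section{Proofs}

\subsection{Two preliminary results}\label{SS:prelim}

The first result is deterministic and says that $\Hc$ is large enough for our purposes.

\begin{lemma}\label{L:H}
\begin{enumerate}[label=(\roman*)]
\item Every measurable function $\T\to\R$ is a limit in measure of elements of $\Hc$.
\item If $f_1,\dots,f_m$ are linearly independent over $\R$, there are $h_1,\dots,h_m\in\Hc$ such that the $m+m^2$ functions $f_j$ and $ih_lf_j$ are linearly independent over $\R$.
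\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to approximate smooth functions. Smooth functions whose support has diameter at most $\delta$ span $C^\infty(\T,\R)$, so $n_0$ of them form a basis of the quotient by $\Hc$. Any smooth function can thus be moved into $\Hc$ by changing it on a set of measure $O(\delta^d)$.

(ii) Use the real inner product $\Re\int u\bar v\,(1+\sum_j|f_j|^2)^{-1}$, and let $\mathsf A$ be the Gram matrix of the $f_j$, which is positive definite. Put $\gamma_l(x)=\cos(2\pi nlx_1/\ell)$ for $1\le l\le m+n_0$. By the Riemann--Lebesgue lemma, the Gram matrix of the functions $f_j$ and $i\gamma_lf_j$ converges as $n\to\infty$ to the block diagonal matrix with blocks $\mathsf A,\mathsf A/2,\dots,\mathsf A/2$. So these functions are independent for large $n$. Now take $h_1,\dots,h_m$ linearly independent in $\Hc\cap\operatorname{span}(\gamma_l)$.
\end{proof}

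For a field $Y$, write
\[
W_Y(f)=\log\E\exp(\Re\mu_Y(f)).
\]
This is a convex function of $f$. The second result extends the moment bound of \cite[Theorem 1.3]{JSW} from $L^\infty$ to $L^p$. We use the martingale over scales, as in \cite{LRV2}, but start it at a scale that depends on $|f(x)|$.

\begin{lemma}\label{L:apriori}
For all $f\in L^p(K)$ and $n\ge1$,
\[
W_\Gamma(f)\le C(1+\|f\|_p^p)\qquad\text{and}\qquad(\E|\mu(f)|^n)^{1/n}\le Cn^{1/q}\|f\|_p.
\]
The same bounds hold for $X$ and all $f\in L^p(\T)$.
\end{lemma}

\begin{proof}
We begin with $X$. By Fatou's lemma we may assume that $f$ is bounded. Let $\mu_n=\wick{i\beta X_n}$, a function of modulus $e^{n\beta^2/2}=e^{nd/q}$. Let $n(x)$ be the least integer $n\ge0$ with $|f(x)|\le e^{nd/p}$, and put $f^{(n)}=f\1_{\{n(x)\le n\}}$. For large $N$,
\[
\int f\mu_N=\int f(x)\mu_{n(x)}(x)\,dx+\sum_{n=0}^{N-1}D_n,\qquad D_n=\int f^{(n)}(\mu_{n+1}-\mu_n).
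\]
Where $n(x)\ge1$ we have $e^{n(x)d/q}\le C|f(x)|^{p-1}$. So the first integral is at most $\|f\|_1+C\|f\|_p^p$ in modulus.

Tile $\T$ by cubes $Q$ with side between $e^{-n}$ and $Ce^{-n}$, and colour them with $2^d$ colours so that cubes of the same colour are at distance at least $e^{-n}$. Given $X_1,\dots,X_n$, the contributions to $D_n$ of the cubes of one colour are independent, centred, and bounded by $Ce^{n\beta^2/2}\int_Q|f^{(n)}|$. H\"older's inequality over the colours and Hoeffding's lemma give
\[
\log\E[e^{\Re D_n}\,|\,X_1,\dots,X_n]\le Ce^{n\beta^2}\sum_Q\Big(\int_Q|f^{(n)}|\Big)^2\le Ce^{-n(d-\beta^2)}\int|f^{(n)}|^2.
\]
These bounds are deterministic. Since $d-\beta^2=(2-p)d/p$, their sum over $n$ is at most
\[
C\int|f(x)|^2e^{-n(x)(2-p)d/p}\,dx\le C\|f\|_p^p.
\]
Letting $N\to\infty$ proves the bound on $W_X$.

Next, $W_\Gamma(f)\le W_{\Gamma+Z_1}(f)=W_{X+Z_2}(f)$ by (F2) and Lemma \ref{L:structure}(i). Conditioning on $Z_2$ and using (F1) gives the bound on $W_\Gamma$. Finally, Chernoff's inequality for $\pm f$ and $\pm if$ gives $\P(|\mu(f)|>t\|f\|_p)\le Ce^{-ct^q}$, which is equivalent to the moment bound.
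\end{proof}

\subsection{Proof of Theorem \ref{T:joint} assuming Propositions \ref{P:Laplace} and \ref{P:Fourier}}\label{SS:main}

Write $f_\theta=\sum_j\theta_jf_j$. Proposition \ref{P:Fourier} applies to $\mathcal K=\{f_\theta:|\theta|=1\}$. By Fourier inversion, $F$ has a smooth density $\rho$, all of whose derivatives are bounded. If $d\le2$, the characteristic function decays like $e^{-c|\theta|^p}$ with $p>1$, so $\rho$ extends to an entire function on $\C^m$.

Proposition \ref{P:Laplace} with $\lambda=t^{q-1}$ gives
\[
\lim_{t\to\infty}t^{-q}\log\E\exp(t^q\,\theta\cdot F/t)=\kappa\|\omega f_\theta\|_p^p.
\]
The limit is finite and differentiable on $\R^m$, because $p>1$. Its Legendre transform is the function $I$ in \eqref{E:I}. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ},
\begin{equation}\label{E:LDP}
F/t\text{ satisfies the large deviation principle with speed }t^q\text{ and rate function }I.
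\end{equation}
The pointwise lower bound is contained in the following lemma.

\begin{lemma}\label{L:lower}
For every $y\in\R^m$ and $\delta>0$ there is $\eta>0$ such that, for all large $t$,
\[
\inf_{z\in B(ty,\eta t)}\rho(z)\ge\exp\big(-(I(y)+\delta)t^q\big).
\]
\end{lemma}

\begin{proof}
Take $h=(h_1,\dots,h_m)$ from Lemma \ref{L:H}(ii), and put $A=(A_{h_1},\dots,A_{h_m})$. Define $\Phi:\R^m\to\R^m$ by
\[
\Phi_j(u)=\Re\mu(f_je^{i\beta u\cdot h})=\sum_{\nu\in\N_0^m}\frac{u^\nu}{\nu!}\Re\mu\big(f_j(i\beta h)^\nu\big).
\]
By Lemma \ref{L:apriori}, the $\nu$-th integral has $L^n(\P)$ norm at most $C^{1+|\nu|}n^{1/q}$. So the series defines a smooth version of $\Phi$, and $\Theta=\sup_{|u|\le1}\|D^2\Phi(u)\|$ has $L^n(\P)$ norm at most $Cn^{1/q}$. We can therefore fix $R$ such that, for large $t$,
\begin{equation}\label{E:bad}
\P(\Theta>Rt)+\P(|A|>Rt^{q/2})\le\exp\big(-(I(y)+\delta)t^q\big).
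\end{equation}

We have $\Phi(0)=F$ and $\partial_l\Phi_j(0)=\Re\mu(i\beta h_lf_j)$. By the choice of $h$, the statement \eqref{E:LDP} applies to the pair $(\Phi(0),D\Phi(0))$. Its rate function $J$ is a power of a norm on $\R^m\times\R^{m\times m}$, and so is continuous. The contraction principle gives $I(y)=\inf_MJ(y,M)$. Since invertible matrices are dense, we can choose an invertible $M$ with $J(y,M)<I(y)+\delta/3$.

Let $\sigma>0$ be the least singular value of $M$, and put $r=\min(1,\sigma/(4R))$ and $\eta=\sigma r/4$. Consider the event
\[
E=\big\{|\Phi(0)-ty|<\eta t,\ \ \|D\Phi(0)-tM\|<\sigma t/4,\ \ \Theta\le Rt,\ \ |A|\le Rt^{q/2}\big\}.
\]
The large deviation lower bound and \eqref{E:bad} give $\P(E)\ge\exp(-(I(y)+\delta/2)t^q)$ for large $t$. On $E$ we have $\|D\Phi-tM\|\le\sigma t/2$ throughout $B(0,r)$. By the contraction mapping principle, $\Phi$ is then a diffeomorphism from $B(0,r)$ onto a set that contains $B(\Phi(0),\sigma rt/2)$, hence $B(ty,\eta t)$. Its Jacobian is at most $(Ct)^m$.

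Let $\chi\ge0$ be a Borel function that vanishes outside $B(ty,\eta t)$. By (F3) and the Cameron--Martin formula, for each $u$,
\[
\E\chi(F)=\E\big[\chi(\Phi(u))\,e^{-u\cdot A-\frac12\|u\cdot h\|_H^2}\big].
\]
We integrate over $u\in B(0,r)$, restrict to $E$ and change variables. This gives
\[
|B(0,r)|\int\chi\rho\ \ge\ \P(E)\,e^{-Rt^{q/2}-C}(Ct)^{-m}\int\chi.
\]
As $\chi$ is arbitrary and $\rho$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:joint}]
Apply Lemma \ref{L:lower} with $y=0$. Every point lies in $B(0,\eta t)$ for large $t$, so $\rho>0$ everywhere.

Next fix $\delta>0$, and cover the compact set $\{I=1\}$ by finitely many of the balls $B(y,\eta)$, $I(y)=1$, given by the lemma. Taking $t=I(z)^{1/q}$ shows that $\rho(z)\ge e^{-(1+\delta)I(z)}$ for all large $z$.

For the upper bound, fix $n\ge1$ and choose $\chi\in C_c^\infty(B(0,1))$ with integral one and vanishing moments of orders $1,\dots,n-1$. Convolve $\rho$ with $r^{-m}\chi(\cdot/r)$, where $r\le1$. Taylor's formula gives
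\[
\rho(z)\le C_nr^{-m}\,\P(|F-z|\le1)+C_nr^n.
\]
Optimising in $r$, we get $\rho(z)\le C_n\P(|F-z|\le1)^{n/(n+m)}$. On $B(z,1)$ we have $I\ge(1-o(1))I(z)$ as $|z|\to\infty$. Moreover $\P(I(F)\ge v)\le e^{-(1-o(1))v}$ as $v\to\infty$, by \eqref{E:LDP} and homogeneity. Hence $\log\rho(z)\le-(\frac n{n+m}-o(1))I(z)$, and $n$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{P:Laplace}}\label{SS:Laplace}

Let $\Lambda^+_Y(f)$ and $\Lambda^-_Y(f)$ be the upper and lower limits of $\lambda^{-p}W_Y(\lambda f)$ as $\lambda\to\infty$. They are nonnegative by Jensen's inequality, and positively homogeneous of degree $p$. For $Y=\Gamma$ or $X$ and $\eta\in(0,1)$, convexity and Lemma \ref{L:apriori} give
\begin{equation}\label{E:convex}
W_Y((1-\eta)f)\le(1-\eta)W_Y(f')+C\big(1+\eta^{1-p}\|f-f'\|_p^p\big).
\end{equation}
In particular $\Lambda^\pm_\Gamma$ and $\Lambda_X^\pm$ are continuous in the $L^p$ norm.

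\medskip\noindent\textbf{Step 1: comparison inequalities.}
If $Y$ is continuous, expanding the exponential gives
\begin{equation}\label{E:gas}
e^{W_Y(f)}=\sum_{n\ge0}\frac1{2^nn!}\sum_{\sigma\in\{\pm1\}^n}\int\prod_{j=1}^nf_{\sigma_j}(x_j)\,\exp\Big(-\beta^2\sum_{j<l}\sigma_j\sigma_lC_Y(x_j,x_l)\Big)dx,
\end{equation}
where $f_{+1}=f$ and $f_{-1}=\bar f$. Hence $W_Y(f)\le W_Y(f')$ whenever $|f|\le f'$.

This extends to log-correlated $Y$. Indeed, expand $Y$ in an orthonormal basis of its Cameron--Martin space made of continuous functions $C_Y\phi$, with $\phi$ a test function. By (F2), the chaoses of the partial sums form a martingale converging to $\mu_Y(f)$. Their exponential moments converge by Jensen's inequality and Fatou's lemma.

The symmetry $Y\mapsto-Y$ gives $W_Y(f)=W_Y(\bar f)$. Together with convexity, we obtain
\begin{equation}\label{E:monotone}
W_Y(\Re f)\le W_Y(f)\le W_Y(f')\qquad\text{if }|f|\le f'.
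\end{equation}

Now let $Z$ be a continuous centred Gaussian field independent of $Y$, and put $\omega_Z=e^{\beta^2\E Z^2/2}$. For $f\ge0$ and $\theta\in(0,\pi/2)$, (F1) and \eqref{E:monotone} give
\begin{equation}\label{E:sandwich}
W_Y(\omega_Zf\cos\theta)+\log\P(\beta\|Z\|_\infty\le\theta)\le W_{Y+Z}(f)\le W_Y(\omega_Zf).
\end{equation}
The probability is positive, since a centred Gaussian measure on a separable Banach space charges every ball around the origin. Replace $f$ by $\lambda f$, and let $\lambda\to\infty$ and then $\theta\to0$. We find
\begin{equation}\label{E:invariance}
\Lambda^\pm_{Y+Z}(f)=\Lambda^\pm_Y(\omega_Zf)\qquad\text{for }f\ge0.
\end{equation}

\medskip\noindent\textbf{Step 2: the limit exists for $X$ and the unit cube.}
Fix an integer $n\ge1$ and put $w(b)=W_{X^{\log n}}(n^{\beta^2/2}b\1_S)$ for $b>0$. This function is nonnegative and nondecreasing. By \eqref{E:invariance} with $Z=X_{\log n}$,
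\[
\liminf_{b\to\infty}b^{-p}w(b)=\Lambda^-_X(\1_S).
\]
Cut $S$ into $j^d$ equal cells, and place in the same corner of each cell a cube of side $a=n/((n+1)j)$. Call their union $S_j$. The cubes are at mutual distance at least $a/n$, and $|S\setminus S_j|\le d/n$. With $\tau=\log(n/a)$, the restrictions of $X^\tau$ to these cubes are independent. So \eqref{E:sandwich}, \eqref{E:scaling} and the identity $d-\beta^2/2=d/p$ give
\[
W_X(\lambda\1_{S_j})\le W_{X^\tau}\big(\lambda(n/a)^{\beta^2/2}\1_{S_j}\big)=j^d\,w(\lambda a^{d/p}).
\]
Given $b$, choose $j=\lceil(\lambda/b)^{p/d}\rceil$. Then $\lambda a^{d/p}\le b$, and $j^d\sim(\lambda/b)^p$ as $\lambda\to\infty$. By \eqref{E:convex},
\[
(1-\eta)^p\Lambda_X^+(\1_S)\le b^{-p}w(b)+C\eta^{1-p}/n.
\]
Take the lower limit as $b\to\infty$, then let $n\to\infty$ and $\eta\to0$. This shows that $\Lambda^+_X(\1_S)=\Lambda_X^-(\1_S)$. The common value $\kappa_X$ is finite by Lemma \ref{L:apriori}, and does not depend on $\ell$.

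\medskip\noindent\textbf{Step 3: the limit is positive.}
Cut $S$ into $N=j^d$ equal cells and let $\tau=\log j$. By (F2), $W_X\ge W_{X_\tau}$. In \eqref{E:gas} for $Y=X_\tau$ and $f=\lambda\1_S$, keep only the configurations with exactly one charge of each sign in each cell. Their total weight, without the exponential factor, is $(\lambda/2N)^{2N}$.

We apply Jensen's inequality to the exponential factor. The average interaction between two distinct cells is zero by neutrality, while $C_{X_\tau}\ge\tau-C$ within a cell. Thus
\[
e^{W_X(\lambda\1_S)}\ge(\lambda/2N)^{2N}e^{\beta^2N(\tau-C)}=(c\lambda N^{-1/p})^{2N}.
\]
Taking $N$ comparable to a small multiple of $\lambda^p$ gives $\kappa_X>0$.

\medskip\noindent\textbf{Step 4: nonnegative test functions.}
For a cube $Q$ of side $a\le1$, \eqref{E:invariance} and \eqref{E:scaling} give
\[
\Lambda_X^\pm(\1_Q)=\Lambda_X^\pm(a^{d/p}\1_S)=\kappa_X|Q|.
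\]
Let $f$ be a nonnegative combination of indicators of disjoint closed cubes of this kind. For large $\tau$, the function $W_{X^\tau}$ is additive over these cubes, so \eqref{E:invariance} gives $\Lambda_X^\pm(f)=\kappa_X\|f\|_p^p$. By continuity this holds for all nonnegative $f\in L^p(\T)$.

By Lemma \ref{L:structure}(i) and \eqref{E:invariance}, $\Lambda^\pm_\Gamma(\omega_{Z_1}f)=\Lambda^\pm_X(\omega_{Z_2}f)$ for nonnegative $f\in L^p(K)$. Also $\omega_{Z_2}/\omega_{Z_1}=e^{\beta^2G(x,x)/2}=\omega e^{-\beta^2g_X/2}$. This proves the proposition for $f\ge0$, with $\kappa=\kappa_Xe^{-p\beta^2g_X/2}$.

\medskip\noindent\textbf{Step 5: complex test functions.}
By \eqref{E:monotone}, $\Lambda_\Gamma^+(f)\le\kappa\|\omega f\|_p^p$. For $h\in\Hc$ and $r>1$, (F3), the Cameron--Martin formula and H\"older's inequality give
\[
W_\Gamma(\lambda fe^{i\beta h})\le r^{-1}W_\Gamma(r\lambda f)+C_{r,h}.
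\]
Letting $\lambda\to\infty$ and then $r\to1$, we get $\Lambda_\Gamma^-(fe^{i\beta h})\le\Lambda^-_\Gamma(f)$. By Lemma \ref{L:H}(i) and dominated convergence, there are $h_n\in\Hc$ with $fe^{i\beta h_n}\to|f|$ in $L^p$. By continuity, $\Lambda_\Gamma^-(f)\ge\Lambda_\Gamma^-(|f|)=\kappa\|\omega f\|_p^p$. \qed

\subsection{Proof of Proposition \ref{P:Fourier}}\label{SS:Fourier}

By compactness, it is enough to prove the bound for large $\lambda$, uniformly for $f$ in some neighbourhood of a given $f_0\ne0$ in $L^p(K)$. Choose a small ball $B$ as in Lemma \ref{L:structure}(iii) on which $f_0$ does not vanish almost everywhere, and a point $z_0\neq0$ in the essential range of $f_0|_B$. After multiplying $f_0$ by a positive constant, we may assume $|z_0|=1$.

We will fix a small $\eta\in(0,1)$, then a large $R\ge2\sqrt d$, and finally a small scale $r$ depending on $\lambda$. Put $s=e^{-\tau}=Rr$. Constants do not depend on $f$ or $r$, and depend on $\eta$ or $R$ only when a subscript says so.

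\medskip\noindent\textbf{Step 1: choice of cubes.}
Call a cube $Q\subset B$ of the grid of mesh $r$ \emph{admissible} if
\[
r^{-d}\int_Q|f-z_0|^p\le\eta^p.
\]
The set $E=\{x\in B:|f_0(x)-z_0|<\eta/4\}$ has positive measure. By Lebesgue's differentiation theorem, for small $r$ the grid cubes $Q\subset B$ with $r^{-d}\int_Q|f_0-z_0|^p\le(\eta/2)^p$ have total volume at least $|E|/2$. Those with $r^{-d}\int_Q|f-f_0|^p>(\eta/2)^p$ have total volume at most $(2/\eta)^p\|f-f_0\|_p^p$. This is less than $|E|/4$ for $f$ in a neighbourhood of $f_0$. For such $f$ we can thus select a family $\Qc$ of $N\ge c_{\eta,R}\,r^{-d}$ admissible cubes at mutual distance at least $s$.

\medskip\noindent\textbf{Step 2: one Gaussian coordinate per cube.}
Fix $n_0+1$ linearly independent real smooth functions with compact support in $(0,1)^d$, and a number $a\in(0,1)$. For each $Q\in\Qc$, some combination of them, with coefficient vector of length $a$, lies in $\Hc$ after being rescaled to $Q$. Call the rescaled function $h_Q$. Let $e_Q$ be $a$ times a fixed smooth bump, rescaled so as to equal one on $Q$ and to vanish outside the concentric cube of side $2r$.

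Let $v=\sum_Qu_Qh_Q$ or $v=\sum_Qu_Qe_Q$, with real coefficients. The supports are disjoint, so $\|v\|_2\le Car^{d/2}|u|$ and $\|v\|_{H^d}\le Car^{-d/2}|u|$. By interpolation,
\[
s^{-d/2}\|v\|_2+\|v\|_{H^{d/2}}\le Ca|u|.
\]
By \eqref{E:symbols}, the left side controls the Cameron--Martin norm of $v$ for the field $L^\tau$. By Lemma \ref{L:structure}(ii), it also controls $\|v\|_H$ when $v=\sum u_Qh_Q$. By duality, we can fix $a$, independently of $\eta$, $R$ and $r$, so that
\begin{equation}\label{E:extract}
\sum_Qh_Q\otimes h_Q\preceq C_\Gamma\quad\text{on }V,\qquad\sum_Qh_Q\otimes h_Q+\sum_Qe_Q\otimes e_Q\preceq C_{L^\tau}.
\end{equation}

Hence we may write $\Gamma=\sum_QA_Qh_Q+\Gamma'$, where the $A_Q$ are i.i.d.\ standard Gaussians independent of $\Gamma'$. On $B$, the field $\Gamma'$ has the law of an independent sum $L'+Y$ with
\[
C_{L'}=C_{L^\tau}-\sum_Qh_Q\otimes h_Q,\qquad C_Y=C_\Gamma-C_{L^\tau}.
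\]
The kernel $C_{L'}$ vanishes on $Q\times Q'$ for $Q\ne Q'$, so the restrictions of $L'$ to the cubes are independent. Moreover,
\[
C_Y(x,y)=G(x,y)+\int_0^\infty\min(1,e^{-\eps(t-\tau)})\,k(e^t(x-y))\,dt.
\]
Since $G$ is $\eps$-H\"older and $1-k(x)\le C\min(1,|x|)$, we obtain
\begin{equation}\label{E:Y}
|\E Y(x)^2-\tau|\le C,\qquad\E(Y(x)-Y(y))^2\le C(|x-y|/s)^\eps\quad\text{for }|x-y|\le s.
\end{equation}
In particular $Y$ is continuous and $|\wick{i\beta Y}|\asymp s^{-\beta^2/2}$.

By (F1) and the disjointness of the supports,
\[
\Re\mu(f)=\Re\mu_{\Gamma'}(f)+\sum_QT_Q(A_Q),\qquad T_Q(u)=\Re\mu_{\Gamma'}\big(f(e^{i\beta uh_Q+\beta^2h_Q^2/2}-1)\big).
\]
Here $T_Q$ depends only on $\Gamma'|_Q$. Integrating first over the $A_Q$, we get
\[
|\E e^{i\lambda\Re\mu(f)}|\le\E\prod_Q\Psi_Q,\qquad\Psi_Q=\big|\E[e^{i\lambda T_Q(A_Q)}\,|\,\Gamma']\big|\in[0,1].
\]
The right side involves only $\Gamma'|_B$, which we realise as $L'+Y$. Given $Y$, the $\Psi_Q$ are independent. Therefore
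\begin{equation}\label{E:product}
|\E e^{i\lambda\Re\mu(f)}|\le\E\prod_Q\E[\Psi_Q^2\,|\,Y]^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: a single cube.}
Let $A,A'$ be standard Gaussians, independent of each other and of everything else. Then $\E[\Psi_Q^2\,|\,Y]=\E[\cos(\lambda\Delta)\,|\,Y]$, where
\[
\Delta=T_Q(A)-T_Q(A')=\Re\mu_{L'}(v),\qquad v=f\,\wick{i\beta Y}\big(\wick{i\beta Ah_Q}-\wick{i\beta A'h_Q}\big).
\]
The function $v$ is supported in $Q$, and $\|v\|_p\le Cs^{-\beta^2/2}r^{d/p}$ by admissibility. Since $C_{L'}\preceq C_{X^\tau}$, we deduce from (F2), \eqref{E:scaling} and Lemma \ref{L:apriori} that
\begin{equation}\label{E:fourth}
\E[\Delta^4\,|\,Y]\le C\,\E\big[(s^{\beta^2/2}\|v\|_p)^4\,\big|\,Y\big]\le Cr^{4d/p}.
\end{equation}

By \eqref{E:extract}, on $Q$ the field $L'$ is in law the sum of a constant field $a\zeta$, with $\zeta$ standard Gaussian, and an independent field. For every $w\in\C$ we have $\E(\Re(e^{i\beta a\zeta}w))^2\ge\frac12(1-e^{-2\beta^2a^2})|w|^2$. Conditioning on $\zeta$ and using (F2), we get
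\[
\E[\Delta^2\,|\,Y]\ge c\,\E\Big[\Big|\int v\Big|^2\,\Big|\,Y\Big]=2c\sum_{n\ge1}\frac{\beta^{2n}}{n!}\Big|\int f\,\wick{i\beta Y}h_Q^n\Big|^2\ge c\beta^4\Big|\int f\,\wick{i\beta Y}h_Q^2\Big|^2.
\]
Let $Y_Q$ be the average of $Y$ on $Q$, and call $Q$ \emph{good} if $r^{-d}\int_Q|Y-Y_Q|^2\le\eta^2$. For a good cube,
\[
\int_Q|fe^{i\beta Y}-z_0e^{i\beta Y_Q}|\le(1+\beta)\eta r^d.
\]
The weight $|\wick{i\beta Y}|\,h_Q^2$ is nonnegative, is at most $Cs^{-\beta^2/2}$, and has integral at least $cs^{-\beta^2/2}r^d$. Hence
\[
\Big|\int f\,\wick{i\beta Y}h_Q^2\Big|\ge(c-C\eta)s^{-\beta^2/2}r^d=(c-C\eta)R^{-\beta^2/2}r^{d/p}.
\]
We now fix $\eta$ so that $c-C\eta>0$. Using \eqref{E:fourth} and $\cos x\le1-x^2/2+x^4/24$, we find that for every good cube
\[
\E[\Psi_Q^2\,|\,Y]\le1-c_R(\lambda r^{d/p})^2+C(\lambda r^{d/p})^4.
\]
We choose $r$ so that $\lambda r^{d/p}$ is a small constant depending on $R$. The right side is then at most $1-c_R'$ with $c_R'>0$.

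\medskip\noindent\textbf{Step 4: most cubes are good.}
Consider the seminorm given by $\|Y\|_*^2=\sum_{Q\in\Qc}r^{-d}\int_Q|Y-Y_Q|^2$. By \eqref{E:Y}, $\E\|Y\|_*^2\le CNR^{-\eps}$. We fix $R$ so that $\E\|Y\|_*\le\eta\sqrt N/4$.

Let $h$ be in the unit ball of the Cameron--Martin space of $Y$. On $B$ we have $C_Y\preceq C_\Gamma\preceq C\|\cdot\|_{H^{-d/2}}^2$. By the Hahn--Banach theorem, $h$ extends to $\T$ with $\|h\|_{H^{d/2}}\le C$. Thus
\[
\|h\|_*^2\le r^{-2d}\int_{|z|\le\sqrt d\,r}\|h(\cdot+z)-h\|_2^2\,dz\le Cr^{\min(d,2)-d}.
\]
The Gaussian concentration inequality now gives
\[
\P\big(\|Y\|_*>\eta\sqrt N/2\big)\le\exp\big(-c\eta^2Nr^{d-\min(d,2)}\big)\le\exp\big(-c_{\eta,R}\,r^{-\min(d,2)}\big).
\]
Off this event, at least $N/2$ cubes are good. By \eqref{E:product},
\[
|\E e^{i\lambda\Re\mu(f)}|\le(1-c_R')^{N/4}+\exp\big(-c_{\eta,R}\,r^{-\min(d,2)}\big).
\]
Since $N\ge c_{\eta,R}\,r^{-d}$ and $r$ is a constant multiple of $\lambda^{-p/d}$, the proof is complete. \qed

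\subsection{GFF on the circle: proof of Theorem \ref{T:constant}}\label{SS:circle}

Take $U=\S^1$, $g=0$ and $f=1$. Put $b=\beta^2/2\in(0,1/2)$, so that $p=1/(1-b)$. Let
\[
\mathcal Z(\lambda)=\frac1{2\pi}\int_0^{2\pi}e^{W_\Gamma(\lambda e^{i\theta})}\,d\theta=\sum_{n\ge0}\frac{(\lambda/2)^{2n}}{n!^2}\,\E|\mu(1)|^{2n}.
\]
By \eqref{E:monotone}, $W_\Gamma(\lambda\cos\theta)\le W_\Gamma(\lambda e^{i\theta})\le W_\Gamma(\lambda)$. So Proposition \ref{P:Laplace} gives
\begin{equation}\label{E:Z}
\lambda^{-p}\log\mathcal Z(\lambda)\to2\pi\kappa.
\end{equation}

We first recall how \cite{FLS} computes the moments; see also \cite{BRV}. Write $D(x)=\prod_{j<l}|x_j-x_l|^{2b}$, and let $\mathfrak m$ be the uniform probability measure on $(\S^1)^n$. The usual moment formula \cite[Section 3.2]{JSW} reads
\[
\E\Big|\frac{\mu(1)}{2\pi}\Big|^{2n}=\iint D(x)D(y)\prod_{j,l}|1-x_j\bar y_l|^{-2b}\,\mathfrak m(dx)\,\mathfrak m(dy).
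\]
Let $P_\nu$ be the Jack polynomials with parameter $1/b$, indexed by integers $\nu_1\ge\dots\ge\nu_n\ge0$, and let $Q_\nu$ be the dual polynomials, which are positive multiples of the $P_\nu$. By \cite[Chapter VI, Section 10]{Mac}, for $0<r<1$,
\begin{gather*}
\prod_{j,l}(1-rx_j\bar y_l)^{-b}=\sum_\nu r^{|\nu|}P_\nu(x)\overline{Q_\nu(y)},\\
\frac1{n!}\int P_\nu\overline{Q_{\nu'}}\,D\,d\mathfrak m=\1_{\nu=\nu'}\,N_\nu,\qquad N_\nu=\prod_{j=1}^n\frac{\GE(\nu_j+b(n-j)+b)}{\GE(b)\,\GE(\nu_j+b(n-j)+1)}.
\end{gather*}
Integrate the squared modulus of the first identity against $D(x)D(y)$, and let $r\uparrow1$. The limit is justified by Fatou's lemma and the inequality $|1-rz|^2\ge r|1-z|^2$ for $|z|=1$. We obtain $\E|\mu(1)/2\pi|^{2n}=n!^2\sum_\nu N_\nu^2$.

In terms of the numbers $\nu_j+b(n-j)$, this says that $\mathcal Z(\lambda)=\Xi(0)$, where
\[
\Xi(x)=\sum_{n\ge0}\ \sum_{\substack{x_1\in x+\N_0\\ x_{j+1}-x_j\in b+\N_0}}\ \prod_{j=1}^nw(x_j),\qquad w(x)=\gamma^2\Big(\frac{\GE(x+b)}{\GE(x+1)}\Big)^2,\qquad\gamma=\frac{\pi\lambda}{\GE(b)}.
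\]
Let $\Xi_M$ be the same sum restricted to $x_n\le M$. It equals one for $x>M$. Separating the terms with $x_1=x$ from the others gives
\begin{equation}\label{E:recursion}
\Xi_M(x)=\Xi_M(x+1)+w(x)\,\Xi_M(x+b),\qquad0\le x\le M.
\end{equation}

We compare $\Xi_M$ with explicit sub- and supersolutions. Let $\Pi$ be the inverse of the increasing bijection $u\mapsto e^{bu}(1-e^{-u})$ of $(0,\infty)$, and put $\psi=\Pi\circ w$. Then
\[
e^{-\psi(x)}+w(x)e^{-b\psi(x)}=1,
\]
which is the equation of state of an ideal gas with exclusion statistics \cite{Wu}. The function $w$ is decreasing, by log-convexity of $\GE$, and is of order $x^{2b-2}$ at infinity. So $\psi$ is decreasing and integrable. Define
\[
S_-(x)=\exp\int_x^\infty\psi(y)\,dy,\qquad S_+(x)=\exp\int_x^\infty\psi((y-1)_+)\,dy.
\]
For $0\le t\le1$, monotonicity gives $S_-(x+t)\ge e^{-t\psi(x)}S_-(x)$ and $S_+(x+t)\le e^{-t\psi(x)}S_+(x)$. Hence $S_-$ satisfies \eqref{E:recursion} with $\le$ in place of equality, and $S_+$ satisfies it with $\ge$. Backward induction from $x>M$, in steps of length $b$, gives $S_-(x)/S_-(M)\le\Xi_M(x)\le S_+(x)$. Letting $M\to\infty$,
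\[
0\le\log\mathcal Z(\lambda)-\int_0^\infty\psi\le\psi(0)=O(\log\lambda).
\]

Gautschi's inequality $(x+1)^{b-1}\le\GE(x+b)/\GE(x+1)\le x^{b-1}$ shows that $\psi_0(x+1)\le\psi(x)\le\psi_0(x)$, where $\psi_0(x)=\Pi(\gamma^2x^{-2/p})$. We have $\int_0^1\psi_0=O(\log\lambda)$. Integrating over level sets and using $bp=p-1$, we also get
\[
\int_0^\infty\psi_0=\gamma^p\int_0^\infty\big(e^{bu}(1-e^{-u})\big)^{-p/2}du=\frac{\gamma^p}{\sqrt\pi}\,\GE\Big(\frac{p-1}2\Big)\GE\Big(1-\frac p2\Big).
\]
Thus $\log\mathcal Z(\lambda)$ equals this expression up to $O(\log\lambda)$. Comparing with \eqref{E:Z} proves the theorem. \qed

\subsection{Dirichlet GFF up to the boundary}\label{SS:Dirichlet}

We assumed compact supports because \eqref{E:kernel} says nothing about $\Gamma$ near $\partial U$. Now let $\Gamma$ be the GFF with zero boundary conditions in a bounded domain $U\subset\R^2$, normalised as in \eqref{E:kernel}. We claim that Theorems \ref{T:main} and \ref{T:joint} hold for all test functions in $L^p(U)$, and in particular for $f=1$.

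By the Markov property, the GFF of a disc containing $\overline U$ is the sum in $U$ of $\Gamma$ and an independent harmonic field. Hence $\omega$ is bounded and, by (F2), Lemma \ref{L:apriori} holds on $L^p_c(U)$ with constants independent of the support. So $\mu$ extends to $L^p(U)$ with the same bounds. Proposition \ref{P:Laplace} then extends to $L^p(U)$ by \eqref{E:convex}.

The proof of Proposition \ref{P:Fourier} uses the field outside $B$ only through the first inequality in \eqref{E:extract}. This inequality holds on all of $U$, because the Cameron--Martin space is $H_0^1(U)$ and the $h_Q$ are supported in $B$.

Finally, Lemma \ref{L:lower} needs directions $h_l$ as in Lemma \ref{L:H}(ii). Take $h_l=\chi\gamma_l$ for $l\le m$, where $\chi\in C_c^\infty(U,\R)$ is such that the functions $\chi f_j$ are linearly independent over $\R$. The limiting Gram matrix is again block diagonal with positive definite blocks. The rest of Section \ref{SS:main} applies without change.

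\end{document}
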